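# Cognitive Networks Achieve Almost Linear Throughput Scaling When They Outnumber the Primary Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A secondary ad hoc network of $m$ nodes shares a unit square and a frequency band with a primary network of $n$ nodes, possibly supported by base stations. The primary protocol is fixed, and the secondary interference at primary receivers must stay below a threshold in every slot. For $m=n^\beta$ with $\beta>1$, multihop routing is known to give the secondary sum throughput the exponent $1/2$, and cooperation gives $1-1/(2\beta)$. We show that a secondary network that knows its channels to the primary nodes achieves $m^{1-o(1)}$, with vanishing outage and a vanishing fractional loss to the primary network. This exponent is optimal, and it requires only $m\ge(1+\eta)n$ for a constant $\eta>0$. We also show that neither hypothesis can be dropped. When the protected receivers are spread over the whole area, we determine the exact exponent for $\beta<1$, and for every $\beta$ when the phases toward the primary nodes are unknown. The upper bounds allow arbitrary coding and power allocation.

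## I. Introduction

Gupta and Kumar [2] showed that multihop routing gives $n$ randomly placed nodes a sum throughput of order $\sqrt{n/\log n}$. The logarithm was removed in [3] by percolation. Özgür, Lévêque and Tse [4] then obtained $n^{1-\epsilon}$ in dense networks by hierarchical cooperation, assuming random channel phases known to the nodes. Arbitrary node placements were treated in [5], and arbitrary power budgets in [6].

Jeon, Devroye, Vu, Chung and Tarokh [1] overlaid a secondary network of density $m=n^\beta$ on a primary network that does not adapt to it. For $\beta>1$, they proved that routing around preservation regions gives a secondary sum throughput of order $\sqrt{m/\log m}$ with vanishing outage. They left $\beta\le1$ open. Yin, Gao and Cui [7] removed the outage. Banaei, Georghiades and Cui [8] obtained multihop scaling for $\beta\ne1$ in a random access model, in which secondary packets may collide with primary ones.

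The closest work to ours is that of Jeon and Gastpar [9], who allowed general coding. They determined the capacity exponents of extended networks. For dense networks, the setting of [1], they achieved the secondary exponent $1-1/(2\beta)$, short of the stand-alone exponent $1$. In the related problem of covert communication, Cho, Lee and Tan [10] obtained an exponent that corresponds to $1-\min\{1/2,\alpha/2-1\}/\beta$, where $\alpha>2$ is the path-loss exponent. Their converse assumes that all active nodes use equal power.

In this paper we determine the secondary exponent of the dense model. Call the secondary network *informed* if it knows the phases of its channels to the primary nodes, and *blind* otherwise. Under the conditions of Section II, the best sum throughput is $m^{e+o(1)}$, with $e$ as follows.

| | $\beta<1$ | $\beta>1$ |
|---|---|---|
| Informed | $\max\{2,\frac{\alpha+1}{2}\}-\frac{\alpha}{2\beta}$ | $1$ |
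| Blind | $\max\{2,\frac{\alpha+1}{2}\}-\frac{\alpha}{2\beta}$ | $1-\frac1\beta\min\{\frac12,\frac\alpha2-1\}$ |

The main result is the entry $1$. A small cluster cannot null its signal at all $n$ primary nodes. It does, however, outnumber the primary nodes in its own neighborhood, and path loss protects the rest. We exploit this at every scale of a hierarchy. The result uses more channel knowledge than [1], and the second row shows that some such knowledge is necessary.

Several ingredients are borrowed. Preservation and avoidance regions come from [1], and the three-phase recursion from [4]. Hierarchies of growing depth, in which one node computes and distributes a quantized beamforming signal, appear in [5]. Zero-forcing toward third parties is standard; see [11] for its use against eavesdroppers in a large network. Multihop between cooperating cells, and the division of a cut into near and far receivers, follow [6]. The blind achievability result for $\beta>1$ is essentially that of [9], [10]. Our contributions are the exponent $1$, the blind converse without an equal-power assumption, and the solution for $\beta<1$.

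Section II gives the model. Section III treats a denser informed network, and Section IV a sparser or blind one. Section V concludes. All lemmas are proved in the Appendix.

## II. System Model

An event holds with high probability (w.h.p.) if its probability over locations, pairings and phases tends to one. Logarithms are natural, $c$ and $C$ denote positive constants, and $\tilde O$ hides powers of $\log m$.

### A. Network Geometry

Primary and secondary nodes form independent Poisson processes of densities $n$ and $m$ on the unit square. Each network is grouped at random into source-destination (S-D) pairs. There are also $l=o(n)$ base stations (BSs) on a regular $\sqrt l\times\sqrt l$ grid, where $l=0$ is allowed. Primary nodes and BSs are called *primary terminals*. We assume $\log m/\log n\to\beta\in(0,\infty)$ and put $\mu=\min\{m,n\}$.

The channel from $k$ to $j$, at distance $d_{jk}$, is
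$$H_{jk}=d_{jk}^{-\alpha/2}e^{\sqrt{-1}\,\theta_{jk}},\qquad \alpha>2 .$$
The power gain is thus that of [1]. The phases are independent and uniform, as in [4], and are fixed in time. We write $H[V,A]$ for the matrix with receivers $V$ and transmitters $A$.

### B. Rates and Throughputs Achieved

In slot $t$, node $j$ receives $\sum_{k\ne j}H_{jk}X_k(t)$ plus white complex Gaussian noise of power $N_0$. As in [1], primary links are credited with the rate $\log(1+\mathrm{SINR})$. Primary symbols are modeled as Gaussian and independent of each other and of the secondary network.

A secondary node may send any function of its message, its past observations and common randomness. Let $\mathcal P(t)$ be a set of *protected* primary terminals that contains all receivers of slot $t$.

**Definition 1.** A secondary code is *admissible* if, in every slot, each secondary node satisfies $\mathbb E|X_k(t)|^2\le P$ and
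$$I_j(t):=\mathbb E\Big|\sum_{k\text{ secondary}}H_{jk}X_k(t)\Big|^2\le\delta\qquad\text{for all } j\in\mathcal P(t). \tag{1}$$
The expectations are taken with the locations and phases fixed.

**Definition 2.** A sum throughput $S_s$ is *achievable with outage $\epsilon$* if w.h.p. there is a sequence of admissible codes, with length tending to infinity and error probability to zero, that serves a fraction at least $1-\epsilon$ of the pairs at a common rate, and these rates total at least $S_s$.

By concavity, $\log(1+\frac{x}{N+\delta})\ge\frac{N}{N+\delta}\log(1+\frac xN)$. Hence (1) leaves every primary link a fraction $1-\delta/N_0$ of its rate. The primary throughputs with and without the secondary network therefore satisfy
$$T_p\ge(1-\delta/N_0)\,T_{\rm alone}. \tag{2}$$
Conversely, a primary link of [1] keeps a fixed fraction of its rate in a slot only if $I_j(t)=O(1)$. So (1) is the link-by-link form of the requirement in [1].

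### C. Primary and Secondary User Behaviors

The primary powers and the sets $\mathcal P(t)$ follow a periodic schedule that depends only on the primary locations and pairing. Our lower bounds use the first of the following conditions, and our upper bounds the second. Each need only hold w.h.p.

- **(P1)** In a fraction at least $\phi$ of the slots, called *quiet*, every primary node uses power at most $\Lambda n^{-\alpha/2}$ and every BS at most $\Lambda l^{-\alpha/2}$, where $\Lambda\ge1$.
- **(P2)** In every slot, every open axis-parallel subsquare of side $r_0=(\log n)/\sqrt n$ contains a protected terminal.

All primary protocols of [1] satisfy (P1) with $\phi\ge1/2$ and $\Lambda=\tilde O(1)$. For the BS protocol, the quiet slots are the downlink slots. The $k$-level scheme of [4] satisfies (P1) during its lowest level, with constant $\phi$ and $\Lambda=O(n^{\alpha/(2k+2)})$.

Condition (P2) holds whenever all primary nodes are protected. It also holds for the direct multihop protocol of [1] when only the active receivers are protected.

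The secondary network knows all locations, the primary schedule, and the phases between its own nodes. An *informed* network also knows the *cross phases*, from secondary nodes to primary terminals. A *blind* network selects its codes independently of the cross phases.

## III. Denser Informed Secondary Network

### A. Main Results

*Let $m\ge(1+\eta)n$. Under any primary protocol of [1], an informed secondary network achieves*
$$S_s=m\exp\big(-O(\sqrt{\log m\log\log m})\big)$$
*with vanishing outage, while $T_p\ge(1-o(1))T_{\rm alone}$. No secondary protocol exceeds $O(m\log m)$.*

This is Theorem 1 with $\delta=1/\log m$. If the primary network instead uses the scheme of [4] with many levels, the same theorem brings the exponents of both networks arbitrarily close to $1$.

### B. Network Protocols

Put
$$q=\big\lceil \exp\sqrt{\log m\log\log m}\,\big\rceil .$$
Then $q=m^{o(1)}$, and $q$ exceeds every fixed power of $\log m$. We write $f\lesssim g$ if $f\le q^Cg$ for large $m$, with $C$ independent of $\phi,\Lambda,\delta$.

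#### 1) Cells and preservation regions

The *level-$i$ cells* are the grid squares of side $\ell_i=q^{-i}$. Let $M_i=m\ell_i^2$, and let $h$ be the last level with $M_h\ge q$. Then
$$M_h<q^3,\qquad h\le \frac{\log m}{2\log q}.$$

Let $i_p$ be the first level with $\ell_{i_p}\le n^{-1/2}/q$. The *preservation region* of a primary node consists of its level-$i_p$ cell and the cells touching that cell. Define the level $i_b$ and the *avoidance region* of a BS in the same way, with $l$ in place of $n$.

A secondary node outside all these regions is *eligible*; the other secondary nodes stay silent. A cell is *live* if the regions do not cover it.

**Lemma 1.** The following hold w.h.p.

(a) All distances between distinct nodes or BSs are at least $(m+n)^{-2}$. For each of the three point sets, with density $\lambda\in\{n,l,m\}$, every square of side $x$ contains $O((1+\lambda x^2)\log m)$ points. Moreover, for every point $z$ and every $\rho\ge(m+n)^{-2}$,
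$$\sum_{k:\,d_{zk}\ge\rho}d_{zk}^{-\alpha}=O\big((\rho^{-\alpha}+\lambda\rho^{2-\alpha})\log m\big), \tag{3}$$
$$\sum_{k:\,d_{zk}\ge\rho}d_{zk}^{-2}=O\big((\rho^{-2}+\lambda\log m)\log m\big). \tag{4}$$

(b) Uniformly over $i\le h$, every level-$i$ cell has $(1+o(1))M_i$ secondary nodes, and every live one has $(1+o(1))M_i$ eligible nodes. A cell of level $i<i_p$ is live unless it lies inside an avoidance region.

(c) If $m\ge(1+\eta)n$, there is a constant $\kappa\in(0,1/4]$ such that at most $(1-2\kappa)M_i$ primary terminals lie within distance $\kappa\ell_i$ of any cell of level $i\le h$.

#### 2) Precoding

A *stage-$i$ transmission* has a transmitter set $A$, a receiver set $V$ and a null set $N(A)$.

- For $i=h$, the sets $A$ and $V$ are single eligible nodes at distance at most $3\ell_h$, and $N(A)=\emptyset$.
- For $i<h$, take two live level-$(i+1)$ cells that do not touch and whose union has diameter at most $4\ell_i$. The set $A$ consists of all eligible nodes of the first cell. The set $V$ consists of $s=\lfloor c_0M_{i+1}\rfloor$ eligible nodes of the second, selected from the locations alone. The set $N(A)$ consists of the primary terminals within distance $\kappa\ell_{i+1}$ of the first cell.

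**Lemma 2.** Let $m\ge(1+\eta)n$, and let $c_0>0$ be a small enough constant. W.h.p., every stage-$i$ transmission has a precoding matrix $W$ such that
$$H[V,A]W=I,\qquad H[N(A),A]W=0,\qquad \|W\|^2=O(\ell_i^\alpha/|A|), \tag{5}$$
and, for every node or BS $j\notin A\cup V\cup N(A)$,
$$\|H[j,A]W\|^2=O(\log^2m)\,\frac{\ell_i^\alpha}{|A|}\sum_{k\in A}d_{jk}^{-\alpha}. \tag{6}$$
If all null sets are replaced by $\emptyset$, the same holds without the assumption $m\ge(1+\eta)n$.

To send $|V|$ bits, multiply each by a fresh common random sign, obtaining $b\in\{\pm1\}^{V}$. By (5), the entries of $Wb$ are $O(1)$. Round their real and imaginary parts to multiples of $m^{-C_1}$, so that each entry is described by $O(\log m)$ bits. Every description, even a corrupted one, is read as a number of modulus $O(1)$.

By Lemma 1(a), we can fix $C_1$ so that $2m^{-C_1}\sum_k|H_{jk}|\le1/4$ for every $j$. Rounding then contributes at most $1/4$ to any received amplitude, before scaling.

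#### 3) Scheduling

Split the level-$i$ cells into $q^2$ classes according to their coordinates modulo $q$. The classes take turns. In one *round*, each cell of the current class performs one pending stage-$i$ transmission whose set $A$ it contains.

Each node of $A$ sends $\gamma_i$ times its rounded entry of $Wb$ in $R_i$ successive quiet slots. Each node of $V$ averages its observations, takes the sign of the real part, and removes the random sign. The parameters are
$$\gamma_i^2=\frac{\delta}{q^{C_2}\Delta_i},\qquad R_i=\Big\lceil\frac{q^{C_2}\Lambda}{\gamma_i^2}\Big\rceil, \tag{7}$$
where $C_2$ is a large constant. In this section $\Delta_i=1$.

#### 4) Recursion

An *$(i,B)$-task* is a list of bit demands, with sizes fixed in advance, between eligible nodes at distance at most $3\ell_i$. Each node sends at most $B$ bits and receives at most $B$ bits. We always take $B\ge B_0:=\lceil2m^2\rceil$.

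An $(h,B)$-task is performed by one stage-$h$ transmission per bit. For $i<h$, call a demand from $u$ to $v$ *long* if $d_{uv}>3\ell_{i+1}$. The level-$(i+1)$ cells of $u$ and $v$ then do not touch, and they define a stage-$i$ transmission $(A,V)$. The task is performed in three phases.

- **Phase 1.** For each long demand, $u$ cuts its bits into blocks of $s$ bits, padding the last. For each block it computes $Wb$ and sends every node of $A$ its rounded entry. These deliveries together form one task of level $i+1$.
- **Phase 2.** Each block is sent by a stage-$i$ transmission.
- **Phase 3.** The nodes of $V$ forward their decoded bits to $v$. These deliveries, together with the demands that are not long, form a second task of level $i+1$.

Because $u$ owns the whole block, it can compute the precoded vector alone. Nulling therefore costs only a logarithmic factor per level.

### C. Throughput Analysis and its Asymptotic Behavior

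#### 1) Interference between the networks

For a given round, define the *leakage* at $j$ by
$$L_j=\sum\|H[j,A]W\|^2,$$
where the sum is over the transmissions of that round with $j\notin V$.

**Lemma 3.** W.h.p., the following hold in every round of every stage $i$.

(a) Every primary terminal has $L_j\lesssim\Delta_i$.

(b) Every intended receiver has $L_j\le1/q$.

(c) At every eligible node, noise plus primary interference has variance $\lesssim\Lambda$.

Parts (b) and (c) also hold with empty null sets, for all $\beta$.

#### 2) Secondary network throughputs

**Lemma 4.** Let $1/m\le\delta\le1$. Suppose that the conclusions of Lemmas 1(a), 1(b), 2 and 3 hold, with $\Delta_0\ge\dots\ge\Delta_h\ge1$. Then every $(i,B)$-task with $B_0\le B\le m^4$ takes $\lesssim B\Lambda\Delta_i/\delta$ quiet slots. For all input bits, it fails with probability at most $e^{-cq}$, and it is admissible with all primary terminals protected.

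**Theorem 1.** *Assume (P1), $1/m\le\delta\le1$, and $m\ge(1+\eta)n$ for a constant $\eta>0$. An informed secondary network achieves*
$$S_s\ge\frac{\phi\delta}{\Lambda}\,m\exp\big(-C\sqrt{\log m\log\log m}\big)$$
*with vanishing outage, even if every primary terminal is protected in every slot. The primary throughput satisfies (2). Every achievable sum throughput is $O(m\log m)$.*

*Proof.* Serve the pairs whose two ends are eligible. By Lemma 1(b) at level $0$, these form a fraction $1-o(1)$ of all pairs. Since $3\ell_0>\sqrt2$, sending $B_0$ bits for each of them is a $(0,B_0)$-task. By Lemma 4 it takes $\lesssim B_0\Lambda/\delta$ quiet slots.

Repeat the task indefinitely. For each pair and bit position, use across the repetitions a binary code of rate $1/2$ and relative distance $1/10$, which exists by the Gilbert–Varshamov bound. Each repetition fails with conditional probability at most $e^{-cq}<1/100$. With probability tending to one, the fraction of failed repetitions is below $1/20$, and all errors are corrected. The rate per pair is therefore $\gtrsim\phi\delta/\Lambda$. Admissibility gives (2).

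For the upper bound, apply the cut-set bound (12) of the Appendix with a single destination on the receiving side. By Lemma 1(a), its rate is at most $\log(1+P(\sum_k|H_{jk}|)^2/N_0)=O(\log m)$. ∎

## IV. Sparser or Blind Secondary Network

### A. Main Results

Define
$$\Psi=m\,n^{-\alpha/2}\mu^{\nu},\qquad \nu=\max\Big\{1,\frac{\alpha-1}2\Big\}.$$

*Assume (P1) with $\Lambda/\phi=m^{o(1)}$, assume (P2), and let $\delta$ be constant. If the secondary network is blind, or if $m\le n/(\log n)^{\alpha+7}$, its best sum throughput with vanishing outage is $\Psi\, m^{o(1)}$.*

Substituting $n=m^{1/\beta}$ gives the remaining entries of the table in Section I. Two consequences follow under these conditions.

- For $\alpha\ge3$ and $\beta>1$, no blind scheme improves on the exponent $1-1/(2\beta)$.
- The secondary network can reach the exponent $1/2$ of [1] if and only if $\beta\ge\min\{1,\alpha/3\}$. This answers the question left open in [1], at the level of exponents and under constraint (1).

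### B. Network Protocols

We run the recursion of Section III with empty null sets, so no cross phase is used. In (7) we now take
$$\Delta_i=1+\ell_i^{\alpha-2}n^{\alpha/2}/\mu. \tag{8}$$
The secondary network uses the better of two protocols.

#### 1) Direct protocol

All pairs with eligible ends are served by level-$0$ tasks.

#### 2) Multihop protocol

Let $i$ be the last level with $\ell_i\ge q\mu^{-1/2}$. Then $\ell_i<q^2\mu^{-1/2}$, $i\le h$ and $i<i_p$.

- A pair is served if its ends are eligible and all level-$i$ cells in the row of its source and the column of its destination are live.
- Its data path follows that row and then that column, with one relay in each cell.
- Each cell divides its paths evenly among its eligible nodes.
- One level-$i$ task moves a packet of $B_0$ bits over every hop of every path. This is allowed because hops have length at most $\sqrt5\,\ell_i$.

### C. Throughput Analysis and its Asymptotic Behavior

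#### 1) Achievable throughputs

**Lemma 5.** With empty null sets and $\Delta_i$ given by (8), Lemma 3(a) holds for every $\beta>0$.

**Theorem 2.** *Assume (P1) and $1/m\le\delta\le1$. For every $\beta>0$, a blind secondary network achieves $S_s\gtrsim\phi\delta\Psi/\Lambda$ with vanishing outage, even if every primary terminal is protected in every slot.*

*Proof.* Lemma 5 allows us to apply Lemma 4. Since $\Delta_0\le2n^{\alpha/2}/\mu$, the proof of Theorem 1 shows that the direct protocol has a rate per pair
$$\gtrsim(\phi\delta/\Lambda)\,\mu\, n^{-\alpha/2}.$$

Now consider the multihop protocol. By Lemma 1(b), a level-$i$ cell that is not live lies inside an avoidance region. The rows containing such cells have total width at most $3\sqrt l\,\ell_{i_b}\le3/q$, and so do the columns. The outage therefore vanishes.

Each cell lies on $O(m\ell_i)$ paths, because such a path has its source in the same row or its destination in the same column. Each node thus relays $O(1/\ell_i)$ paths, and the task has $B=O(B_0/\ell_i)$.

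A path has at most $3/\ell_i$ hops. A frame of $6/\ell_i$ consecutive tasks therefore delivers at least $3/\ell_i$ packets per pair, and it fails with probability $o(1)$. Apply the outer code of Theorem 1 across frames. Since $\Delta_i\lesssim(n/\mu)^{\alpha/2}$, the rate per pair is
$$\gtrsim\frac{\phi\delta\,\ell_i}{\Lambda\Delta_i}\gtrsim\frac{\phi\delta}{\Lambda}\,\mu^{(\alpha-1)/2}n^{-\alpha/2}.$$
The larger of the two rates gives the theorem. ∎

#### 2) Upper bounds

From here on, $\delta$ is any constant. Let $w=\mu^{-1/2}$, and let $x_k$ be the distance of secondary node $k$ from the vertical midline of the square. Define
$$D_k=m(w+x_k)^{2-\alpha},\qquad \Phi(t)=\sum_{k\text{ secondary}}D_k\,\mathbb E|X_k(t)|^2 .$$
Let $\bar\Phi$ be the upper limit of the time average of $\Phi(t)$ along the sequence of codes. The first lemma bounds the throughput by this weighted power, whatever the correlation between transmitters.

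**Lemma 6.** W.h.p., every reliable sequence of admissible codes with outage at most $1/10$ has sum throughput
$$\tilde O\big(\bar\Phi+mw\,\mathbf 1_{\{m>n\}}\big).$$

The next two lemmas show that the interference constraint limits the weighted power. A blind network cannot aim its nulls. A sparse network has too few nodes to form them, even when it is informed.

**Lemma 7.** Assume (P2). If blind codes are admissible w.h.p., then $\bar\Phi=\tilde O(\Psi)$ w.h.p.

**Lemma 8.** Assume (P2) and $m\le n/(\log n)^{\alpha+7}$. W.h.p., every sequence of admissible codes has $\bar\Phi=\tilde O(\Psi)$.

**Theorem 3.** *Assume (P2). If the secondary network is blind, or if $m\le n/(\log n)^{\alpha+7}$, every sum throughput achievable with outage at most $1/10$ is $\tilde O(\Psi)$.*

*Proof.* Insert Lemma 7 or Lemma 8 into Lemma 6. If $m>n$, the remaining term satisfies $mw=mn^{-1/2}\le\Psi$, because $\nu\ge(\alpha-1)/2$. ∎

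## V. Conclusion

An informed secondary network that is denser than the primary network by any constant factor has the same capacity exponent, $1$, as it would have alone. When the protected receivers are spread over the area, a sparser or blind network is limited to $\Psi m^{o(1)}$, and this is attained. The informed exponent therefore jumps at $\beta=1$, from $\max\{1/2,2-\alpha/2\}$ to $1$.

We have not located the jump within the window $n/(\log n)^{\alpha+7}<m<(1+\eta)n$, nor accounted for the cost of learning the phases. Like [4], our results rely on independent phases, a model that ceases to apply when the spatial degrees of freedom are exhausted [12].

## Appendix

We use four standard facts.

*Hoeffding's inequality.* If $\xi_k$ are independent centered complex variables with $|\xi_k|\le a_k$, then
$$\mathbb P\Big(\big|\textstyle\sum_k\xi_k\big|>x\big(\sum_k a_k^2\big)^{1/2}\Big)\le4e^{-x^2/4}. \tag{9}$$

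*Talagrand's inequality* [13, Theorem 2.1.13]. If $f$ is a convex $1$-Lipschitz function of independent complex variables of modulus at most $1$, then, with absolute constants,
$$\mathbb P(|f-\mathbb Ef|\ge x)\le Ce^{-cx^2}. \tag{10}$$

*Matrix Chernoff bounds* [14, Theorem 1.1]. Let $G$ be a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $R$. If $aI\preceq\mathbb EG\preceq a'I$ and $x\ge2ea'$, then
$$\mathbb P\big(\lambda_{\min}(G)\le a/2\big)\le d\,e^{-a/(8R)},\qquad \mathbb P\big(\lambda_{\max}(G)\ge x\big)\le d\,2^{-x/R}. \tag{11}$$

*Cut-set bound.* Let $U$ be a set of secondary nodes. For reliable codes of length $\tau\to\infty$, the total rate from $U$ to the other secondary nodes is at most
$$\limsup\frac1\tau\sum_{t\le \tau}\ \sum_{j\notin U}\log\Big(1+\frac{\mathbb E|H[j,U]X_U(t)|^2}{N_0}\Big). \tag{12}$$
To see this, let the nodes outside $U$ pool their observations, and give them the primary symbols, the common randomness and all other messages. They can subtract every signal not sent from $U$. Fano's inequality and the Gaussian maximum-entropy bound then give (12).

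### Proof of Lemma 1

(a) The expected number of pairs at distance below $(m+n)^{-2}$ is $O((m+n)^{-2})$.

A Poisson variable of mean $1$ exceeds $\log m$ with probability at most $(e/\log m)^{\log m}$. So w.h.p. each square of a grid of side $\lambda^{-1/2}$ contains $O(\log m)$ points; for BSs this is deterministic. A square of side $x$ meets $O(1+\lambda x^2)$ grid squares. Summing over the annuli $2^t\rho\le d_{zk}<2^{t+1}\rho$, of which $O(\log m)$ are nonempty, gives (3) and (4).

(b) A cell of level $i\ge i_p$ either lies inside a preservation region or has interior disjoint from all of them. If $i<i_p$, then by (a) the fraction of the cell covered by preservation regions is
$$O\big((1+n\ell_i^2)\log m\big)\,\ell_{i_p}^2/\ell_i^2=O(q^{-2}\log m).$$
The same two statements hold for avoidance regions, with $i_b$ in place of $i_p$. Thus only a fraction $o(1)$ of a live cell is covered, and the last assertion of (b) follows.

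Given the primary locations, the counts in (b) are Poisson with means $(1+o(1))M_i\ge q/2$. A relative deviation of $q^{-1/3}$ has probability at most $2e^{-cq^{1/3}}$. A union bound over the $O(m)$ cells completes (b).

(c) Choose $\kappa$ with $(1+2\kappa)^2\le(1+\eta)(1-3\kappa)$. The number of primary nodes within distance $\kappa\ell_i$ of a cell is Poisson with mean at most $(1-3\kappa)M_i$. It exceeds $(1-\frac52\kappa)M_i$ with probability at most $e^{-cq}$. The number of BSs there is $O(1+l\ell_i^2)=o(M_i)$. Another union bound gives (c). ∎

### Proof of Lemma 2

Fix locations satisfying Lemma 1. For $i=h$, take $W=1/H[V,A]$, which satisfies (5).

For $i<h$, put $M=M_{i+1}$, and let $\Pi$ be the orthogonal projection onto the kernel of $H[N(A),A]$. By Lemma 1(b) and (c), its rank is at least $\kappa M$. With empty null sets, $\Pi=I$ and we take $\kappa=1/4$. Condition on $\Pi$, which is independent of $H[V,A]$.

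For $j\in V$, let $d_j=\min_{k\in A}d_{jk}$. Then $\ell_{i+1}\le d_j\le4\ell_i$, and $d_{jk}\le3d_j$ for all $k\in A$. Set
$$E=\operatorname{diag}(d_j^{\alpha/2}),\qquad F=E\,H[V,A].$$
The entries of $F$ are independent and centered, with moduli in $[3^{-\alpha/2},1]$.

For a unit vector $y\in\mathbb C^s$, the function $f_y=\|\Pi F^*y\|$ is convex and $1$-Lipschitz in $F$, and
$$\mathbb Ef_y^2=\sum_{j,k}|y_j|^2|F_{jk}|^2\Pi_{kk}\in[3^{-\alpha}\kappa M,\ 2M].$$
By (10), $f_y$ has variance $O(1)$. Put $a=\frac12\sqrt{3^{-\alpha}\kappa}$. A second use of (10) gives $a\sqrt M\le f_y\le2\sqrt M$, except with probability $Ce^{-cM}$.

The unit sphere of $\mathbb C^s$ has an $(a/8)$-net of size at most $(24/a)^{2s}$. For small enough $c_0$, the two bounds hold on the whole net, except with probability $Ce^{-cM/2}$. In that case $\|\Pi F^*\|\le4\sqrt M$, and hence $f_y\ge a\sqrt M/2$ for every unit $y$. Define
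$$W=\Pi F^*(F\Pi F^*)^{-1}E .$$
Both identities in (5) hold, and $\|W\|\le2(4\ell_i)^{\alpha/2}/(a\sqrt M)$.

Now let $i\le h$ and $j\notin A\cup V\cup N(A)$. The row $H[j,A]$ is independent of $W$. Apply (9) with $x=\log m$ to each column of $W$ and sum. Except with probability $4|V|e^{-(\log m)^2/4}$,
$$\|H[j,A]W\|^2\le\log^2m\sum_{k\in A}d_{jk}^{-\alpha}\sum_{v\in V}|W_{kv}|^2\le\log^2m\,\|W\|^2\sum_{k\in A}d_{jk}^{-\alpha}.$$
This is (6). There are polynomially many triples $(A,V,j)$, and $M\ge q$, so a union bound finishes the proof. ∎

### Proof of Lemma 3

Two level-$i$ cells of one class are at distance at least $(q-1)\ell_i$. So at most one active cell lies within distance $q\ell_i/3$ of $j$. Call it the near cell.

For $t\ge1$, there are $O(t)$ active cells at distance between $tq\ell_i/3$ and $(t+1)q\ell_i/3$ from $j$. The point $j$ belongs to none of their sets $A$, $V$, $N(A)$. By (6), their total contribution to $L_j$ is
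$$O(\log^2m)\sum_{t\ge1}t\,(tq)^{-\alpha}\le1/q .$$
For an intended receiver, the near cell is that of its own transmission. This proves (b).

For (a), it remains to bound the contribution of the near cell. It is zero if $j\in N(A)$. Otherwise, for $i<h$, every $k\in A$ has $d_{jk}\ge\kappa\ell_i/q$. For $i=h$, eligibility and $m\ge n$ give
$$d_{jk}\ge\ell_{i_p}>n^{-1/2}q^{-2}\ge\ell_hq^{-4}.$$
In both cases (6) shows that the contribution is $\lesssim1$.

For (c), an eligible node is at distance at least $n^{-1/2}q^{-2}$ from all primary nodes, and at least $l^{-1/2}q^{-2}$ from all BSs. Apply (3) to each set and multiply by the powers in (P1). ∎

### Proof of Lemma 4

*Duration.* At level $h$, each cell originates at most $2q^3B$ transmissions, so the task takes $O(q^5B)$ rounds.

For $i<h$, each node originates at most $B/s+2m\le2B/s$ blocks, and is the addressee of at most that many. A level-$(i+1)$ cell has $O(s)$ nodes, so it originates and receives $O(B)$ blocks. Hence:

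- Phase 1 is an $(i+1,O(B\log m))$-task.
- Phase 2 takes $O(q^4B)$ rounds.
- Phase 3 is an $(i+1,O(B))$-task.

By induction, the total number of rounds is at most $O(q^5B)(h+1)(C\log m)^h$. For large $m$,
$$(C\log m)^h\le\exp\Big(\frac{\log m\log\log m}{\log q}\Big)\le q .$$
There are therefore $\lesssim B$ rounds. Each takes at most $R_i\lesssim\Lambda\Delta_i/\delta$ slots, since $\Delta_i$ is nonincreasing in $i$.

*Reliability.* Consider first an ideal run, in which every detected bit is replaced by the correct one. The data carried in a round do not depend on that round's random signs. So the entries of all vectors $b$ in the round are independent and uniform.

After averaging and dividing by $\gamma_i$, an intended receiver $j$ in a stage-$i$ round observes $b_j$ plus three terms.

- The rounding error is at most $1/4$.
- The signal of the other transmissions exceeds $1/4$ with probability at most $4e^{-q/64}$, by (9) and Lemma 3(b).
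- The Gaussian term has variance at most $1/q$ for large $C_2$, by (7) and Lemma 3(c). It exceeds $1/4$ with probability at most $e^{-q/16}$.

There are polynomially many detections, so all are correct except with probability $e^{-cq}$. The actual run agrees with the ideal run up to the first error, so it obeys the same bound.

*Admissibility.* Every transmitted amplitude is $O(\gamma_i)=o(1)$, so the power constraint holds. In the ideal run, by (9), the interference amplitude at a primary terminal $j$ is at most $\gamma_i(\sqrt{qL_j}+1/4)$, except with probability $4e^{-q/4}$. By Lemma 3(a), the square of this bound is at most $\delta/2$ for large $C_2$.

A detection error may destroy a null. Even then, Lemma 1(a) bounds the interference by a fixed power of $m$. Therefore
$$I_j(t)\le\delta/2+m^{C}e^{-cq}\le\delta. \qquad ∎$$

### Proof of Lemma 5

The transmitter sets of a round are disjoint, and each has $|A|\gtrsim m\ell_i^2$. This includes stage $h$, where $M_h<q^3$. All eligible nodes are at distance at least $n^{-1/2}q^{-2}$ from the primary terminal $j$. By (6) and (3),
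$$L_j\lesssim\frac{\ell_i^{\alpha-2}}{m}\sum_{k\text{ eligible}}d_{jk}^{-\alpha}\lesssim\frac{\ell_i^{\alpha-2}}m\,n^{\alpha/2}\Big(1+\frac mn\Big)\le2\Delta_i. \qquad ∎$$

### Proof of Lemma 6

We first choose the cut $U$ and divide the other secondary nodes into *near* and *far* nodes.

If $m>n$, let $U$ be the set of secondary nodes in the left half. A node outside $U$ is near if it lies within $w$ of the midline, and far otherwise.

If $m\le n$, join two secondary nodes when their distance is at most $w/\log^2m$. A path that leaves the disc of radius $w$ around its starting point has at least $\log^2m$ nodes in that disc, contradicting Lemma 1(a). So all components have diameter at most $w$. Let $U$ be the union of the components that meet the left half, and call all other nodes far.

In both cases, $U$ contains all nodes of the left half and no node more than $w$ to the right of the midline. Moreover,
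$$d_{jk}\ge\frac{w+x_k}{2\log^2m}\qquad\text{for }k\in U\text{ and }j\text{ far}. \tag{13}$$

W.h.p., a fraction $1/4-o(1)$ of the pairs have their source in the left half and their destination more than $w$ to the right of the midline. With outage at most $1/10$, the sum throughput is thus at most ten times (12).

By Lemma 1(a), there are $\tilde O(mw)$ near nodes, and each contributes $O(\log m)$ to (12). There are none when $m\le n$.

For the far nodes, combine (13) with (3), (4) and $mw^2\ge1$. For every $k\in U$ and every far $j$, respectively,
$$\sum_{j'\text{ far}}d_{j'k}^{-\alpha}=\tilde O(D_k),\qquad \sum_{k'\in U}\frac{d_{jk'}^{-\alpha}}{D_{k'}}=\tilde O\Big(\frac1m\sum_{k'\in U}d_{jk'}^{-2}\Big)=\tilde O(1).$$
Let $D=\operatorname{diag}(D_k)_{k\in U}$. Given the locations, the matrices
$$D^{-1/2}H[j,U]^*H[j,U]D^{-1/2},\qquad j\text{ far},$$
are independent. By the second estimate, each has norm $\tilde O(1)$. By the first, the expectation of their sum is diagonal with entries $\tilde O(1)$. So (11) gives, w.h.p.,
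$$\sum_{j\text{ far}}H[j,U]^*H[j,U]\preceq\tilde O(1)\,D .$$
Since $\log(1+x)\le x$, the far nodes contribute $\tilde O(\bar\Phi)$ to (12). ∎

### Proof of Lemma 7

Tile the unit square by squares of side $1/\lceil1/w\rceil$. Summing column by column, and counting empty tiles as zero,
$$\sum_{\text{tiles}}\ \max_{k\in\text{tile}}D_k=O\Big(\frac mw\sum_{a=1}^{\lceil1/w\rceil}(aw)^{2-\alpha}\Big)=\tilde O(m\mu^\nu). \tag{14}$$

Condition on the whole network realization except the cross phases. By Markov's inequality, w.h.p. the conditional probability that the codes are admissible exceeds $7/8$.

Fix a code, a slot $t$ and a terminal $j\in\mathcal P(t)$. The matrix $Q=\mathbb E[X(t)X(t)^*]$ of the secondary signals does not depend on the cross phases. As a function of those phases, $I_j(t)$ has mean $\bar I=\sum_kd_{jk}^{-\alpha}Q_{kk}$ and variance
$$\sum_{k\ne k'}d_{jk}^{-\alpha}d_{jk'}^{-\alpha}|Q_{kk'}|^2\le\bar I^2 .$$
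If $\bar I>0$, the Paley–Zygmund inequality gives $\mathbb P(I_j(t)>\bar I/2)\ge1/8$. Hence $\bar I\le2\delta$.

By (P2), the total secondary power in any subsquare of side $r_0$ is then at most $2\delta(\sqrt2r_0)^\alpha=\tilde O(n^{-\alpha/2})$. If $m>n$, each tile fits inside such a square. If $m\le n$, each tile contains $O(\log m)$ secondary nodes. In both cases the power in a tile is $\tilde O(n^{-\alpha/2})$, and (14) gives $\Phi(t)=\tilde O(\Psi)$. ∎

### Proof of Lemma 8

Here $w=m^{-1/2}$. Put
$$K=\lceil(\log n)^{\alpha/2+2}\rceil,\qquad r=Kr_0,\qquad \rho=r/\log n .$$
The hypothesis on $m$ gives $r\le w$. Fix the locations, the primary schedule and a slot $t$.

For each secondary node $k$, take a subsquare of side $r$ containing $k$, and divide it into $K^2$ squares of side $r_0$. By Lemma 1(a), $O(\log n)$ secondary nodes lie within distance $\rho$ of the large square. Each lies within $\rho$ of $O(K^2/\log^2n)$ small squares. So at least $K^2/2$ small squares are at distance at least $\rho$ from all secondary nodes.

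Using (P2), choose one protected terminal in each of these small squares, and let $J_k$ be the resulting set. A terminal belongs to $O(\log n)$ of the sets $J_k$, again by Lemma 1(a).

Let $H_j$ be the row of channels from all secondary nodes to $j$, and let $D=\operatorname{diag}(D_k)$ over all secondary nodes. For $j\in\bigcup_kJ_k$, define
$$\omega_j=r^\alpha\sum_{k:\,j\in J_k}D_k,\qquad G_j=\omega_jD^{-1/2}H_j^*H_jD^{-1/2}.$$
The matrices $G_j$ are independent. The expectation of their sum is diagonal, and its $k$th entry is at least
$$\sum_{j\in J_k}r^\alpha d_{jk}^{-\alpha}\ge2^{-\alpha/2-1}K^2\ge c\log^{\alpha+4}n .$$

For $j\in J_k$ and any secondary node $k'$,
$$D_k/D_{k'}\le(1+d_{kk'}/w)^{\alpha-2}\le(3+d_{jk'}/w)^{\alpha-2}.$$
Using (3), (4), $d_{jk'}\ge\rho$ and $r\le w$, we obtain
$$\|G_j\|=\omega_j\sum_{k'}\frac{d_{jk'}^{-\alpha}}{D_{k'}}=O(\log n)\,r^\alpha\sum_{k'}\big(d_{jk'}^{-\alpha}+w^{2-\alpha}d_{jk'}^{-2}\big)=O(\log^{\alpha+2}n).$$

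By (11), except with probability $2me^{-c\log^2n}$, we have $\sum_jG_j\succeq I$, that is,
$$D\preceq\sum_j\omega_jH_j^*H_j. \tag{15}$$
This event does not involve the code. When it holds, every admissible code satisfies
$$\Phi(t)\le\sum_j\omega_jI_j(t)\le\delta\,r^\alpha K^2\sum_kD_k=\tilde O(\Psi).$$
The last step uses (14) and the fact that each tile contains $O(\log m)$ secondary nodes.

Finally, the sets $J_k$ can be chosen periodically in $t$. By Markov's inequality, w.h.p. the fraction of slots in a period for which (15) fails is at most $e^{-(c/2)\log^2n}$. In those slots $\Phi(t)\le P\sum_kD_k$, which is polynomial in $n$. They contribute $o(\Psi)$ to $\bar\Phi$. ∎

## References

[1] S.-W. Jeon, N. Devroye, M. Vu, S.-Y. Chung, and V. Tarokh, "Cognitive networks achieve throughput scaling of a homogeneous network," arXiv:0801.0938.

[2] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

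[3] M. Franceschetti, O. Dousse, D. Tse, and P. Thiran, "Closing the gap in the capacity of wireless networks via percolation theory," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] A. Özgür, O. Lévêque, and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[5] U. Niesen, P. Gupta, and D. Shah, "On capacity scaling in arbitrary wireless networks," arXiv:0711.2745.

[6] A. Özgür, R. Johari, D. Tse, and O. Lévêque, "Information theoretic operating regimes of large wireless networks," arXiv:0804.3271.

[7] C. Yin, L. Gao, and S. Cui, "Scaling laws for overlaid wireless networks: A cognitive radio network vs. a primary network," arXiv:0805.1209.

[8] A. Banaei, C. N. Georghiades, and S. Cui, "Large overlaid cognitive radio networks: From throughput scaling to asymptotic multiplexing gain," arXiv:1103.0843.

[9] S.-W. Jeon and M. Gastpar, "Capacity scaling of cognitive networks: Beyond interference-limited communication," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

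[10] K.-H. Cho, S.-H. Lee, and V. Y. F. Tan, "Throughput scaling of covert communication over wireless adhoc networks," arXiv:1906.12092.

[11] M. Mirmohseni and P. Papadimitratos, "Secrecy capacity scaling in large cooperative wireless networks," arXiv:1312.3198.

[12] M. Franceschetti, M. D. Migliore, and P. Minero, "The capacity of wireless networks: Information-theoretic and physical limits," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] T. Tao, *Topics in Random Matrix Theory*. American Mathematical Society, 2012.

[14] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.
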